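\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{Persistent Homology of Planar Rips Filtrations\\ in Polynomial Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
The Rips filtration of $n$ points is determined by their pairwise distances, but it has $2^n-1$ simplices, and the standard algorithms take time $n^{\Theta(k)}$ to find its persistent homology in degree $k$. Compact data structures such as the Critical Simplex Diagram [TALG '18] store fewer simplices. They leave open the question of when the persistent homology itself can be computed without expanding the complex.\\

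For arbitrary metrics this task is NP-hard. Adams, Coldren and Willmot [IJCGA '22] gave a fast algorithm for points on certain convex curves, and asked about the complexity for general subsets of $\mathbb{R}^2$ and $\mathbb{R}^3$.\\

We show that the exact Rips barcode of any finite planar point set, in all degrees at once, can be computed deterministically in polynomial time, although it may have exponentially many bars. The algorithm represents the filtration by polynomially many chords of a circle, and counts the persistent classes without listing them. We also show that the same problem is \#P-hard in $\mathbb{R}^3$.
\end{abstract}

\section{Introduction}

Persistent homology summarizes a filtered simplicial complex by its barcode, and the Rips filtration is the filtration most often built on a finite point set \cite{EH10}. The usual algorithms for degree $k$ list the simplices of dimension at most $k+1$ and then reduce a matrix. For $n$ points their running time is $n^{\Theta(k)}$, and it is exponential if all degrees are wanted.

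Much work has gone into avoiding this list. Boissonnat and Karthik \cite{BK18} introduced the Critical Simplex Diagram, which keeps only the simplices that appear strictly before all their proper cofaces. Among their open problems are the computation of persistent homology from this compact representation, and the use of geometry to control its size for Rips complexes. Edge collapses \cite{BP20} often shrink the input greatly, but give no polynomial worst-case bound. Sparse filtrations \cite{She13} are small, but only approximate the barcode. Some restriction on the input is needed, since the homology of a flag complex given by its graph is NP-hard \cite{AS16}, and even \#P-hard \cite{SL23}, to compute.

The plane is the first case in which geometry could help, and it is already rich. Planar Rips complexes have free fundamental groups \cite{CSEG10}, but they can have homology in arbitrarily high degree \cite{AFV17}, and their Betti numbers can grow like $n^{\Omega(k)}$ in degree $k$ \cite{Gof11}. The closest algorithmic result is due to Adams, Coldren and Willmot \cite{ACW22}. Building on the theory of cyclic graphs \cite{Ada13,AA17,AAR19}, they compute the degree $k$ barcode in time $\mathcal{O}(n^2(k+\log n))$ for points on a strictly convex closed curve whose convex hull contains its evolute. They ask about arbitrary subsets of $\mathbb{R}^2$ and $\mathbb{R}^3$, and note that NP-hardness was not known in either case. To our knowledge, no exact algorithm for general planar sets was known with an exponent independent of $k$.

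\subsection{Our Contribution}

We determine in which dimensions the Rips barcode can be computed in polynomial time. Already in the plane, both the number of critical simplices and the number of bars can be exponential (Lemma~\ref{exponential}). So no algorithm that lists cells can succeed, and the output must give each distinct bar once, with its multiplicity in binary.

Our representation is a \emph{chord diagram}: a set of chords of a circle, standing for the complex whose simplices are the sets of pairwise crossing chords. Giving each chord a value filters this complex.

\begin{theorem}\label{main}
Let $X$ be a set of $n$ points in the Euclidean plane, and take coefficients in $\mathbb{Q}$ or in a fixed prime field.
\begin{enumerate}
\item If no three points are collinear, there is a filtered chord diagram with $\mathcal{O}(n^6)$ chords that has the same persistent homology as the Rips filtration of $X$ in every degree $k\ge3$.
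\item If the coordinates are rational, the barcodes of the Rips filtration of $X$ in all degrees can be computed deterministically in time polynomial in the bit size of $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{hard}
Given a finite set $X\subset\mathbb{Q}^3$, it is \#P-hard to compute the Euler characteristic of its Rips complex at scale $1$. Hence it is \#P-hard to compute its Rips barcodes.
\end{theorem}

Theorem~\ref{hard} is proved in Section~\ref{sec:lower}, and Theorem~\ref{main} in Sections~\ref{sec:chords} and~\ref{sec:construction}. The exponent in Theorem~\ref{main} is an absolute constant, but it is large. We do not reach the cubic or near-quadratic bound asked for in \cite{ACW22}.

The homology of a chord diagram splits into exponentially many summands, which we call chambers. All but polynomially many of the nonzero summands carry a single class, and these correspond to closed walks in a small graph. Whether such a class survives to a later scale is decided by a nondeterministic automaton that reads the walk. Counting the words accepted by such an automaton is hard in general. The main point is that the runs of ours can be uncrossed, which forces its determinization to have polynomial size (Lemma~\ref{few}).

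Several ingredients have earlier sources. Complexes of pairwise crossing chords appear in the triangulation of the second hypersimplex \cite{DST95}, and splittings for the special case of permutation graphs appear in \cite{PS18,CLM20}. Chambers are consistent orientations of walls in the sense of Sageev \cite{Sag95}. We unfold a triangulation as in the computation of homotopic shortest paths \cite{HS94}. Lemma~\ref{hollow} uses the free sets of a convex geometry \cite{ER00}, and Lemma~\ref{apex} extends an observation on two crossing edges from \cite{CSEG10}.

\section{Preliminaries}\label{sec:prelim}

For a metric space $W$ and $r\ge0$, the \emph{Rips complex} $\R_r(W)$ consists of the finite non-empty subsets of diameter at most $r$. It is a flag complex, that is, its simplices are the cliques of a graph. A vertex $v$ of a flag complex is \emph{dominated} by a neighbor $v'$ if every other neighbor of $v$ is adjacent to $v'$. Deleting a dominated vertex preserves the homotopy type.

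\paragraph{Notations.} Homology has coefficients in the fixed field $\F$. Let $0=t_0<t_1<\dots<t_M$ be the distances that occur in a finite set $X$, and let $\beta_k(i,j)$ be the rank of $H_k(\R_{t_i}(X))\to H_k(\R_{t_j}(X))$, with $\beta_k(-1,j)=0$. The bar $[t_i,t_j)$ has multiplicity
\[
\beta_k(i,j-1)-\beta_k(i,j)-\beta_k(i-1,j-1)+\beta_k(i-1,j)
\]
in degree $k$ \cite{EH10}, and the only infinite bar is $[0,\infty)$ in degree $0$. It therefore suffices to compute these ranks for $k<n$.

\subsection{Lower Bounds}\label{sec:lower}

We first show that the planar problem cannot be solved by enumeration. The constructions of this subsection use two small clusters at distance about $1$, as in \cite{Gof11}.

\begin{lemma}\label{exponential}
For every $m\ge1$ there is a planar set $X$ of $6m$ points such that $\R_1(X)$ has $5^m$ maximal simplices and $\dim H_{2m-1}(\R_1(X))=2^m$.
\end{lemma}
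\begin{proof}
Take the six points $(\varepsilon u,\pm(1/2-\varepsilon^2/8))$ with $u\in\{-1,0,1\}$ and $\varepsilon$ small. Two points in different rows are within distance $1$ exactly when they have the same $u$. So the Rips complex consists of two triangles joined by three edges, and is homotopy equivalent to a wedge of two circles. Let $X$ be the union of the rotations of this set by $j\pi/m$, for $0\le j<m$. Points of different copies are within distance $1$, so $\R_1(X)$ is the join of the $m$ complexes.
\end{proof}

Each of these maximal simplices is critical in the Rips filtration. We now turn to three dimensions.

\begin{proof}[Proof of Theorem~\ref{hard}]
Let $I(G)$ be the sum of $(-1)^{|S|}$ over the independent sets $S$ of a graph $G$. Kowalczyk and Cai \cite{KC16} classify the sums, over all $\{0,1\}$-assignments to the vertices, of the product of the edge weights $a,1,b$ given to the edges of types $00,01,11$. Their theorem shows that this sum is \#P-hard on planar $3$-regular multigraphs when $ab=0$ and $a^3+b^3\ne0$. For $a=-1$ and $b=0$ the sum is $\pm I(G)$, with a known sign.

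Inserting three vertices into an edge changes the sign of $I(G)$ (compare \cite{Cso09}), because the transfer matrix $\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$ has cube $-\mathrm{Id}$. Do this to every edge to get a simple planar graph of maximum degree $3$. Compute an orthogonal grid drawing of it of polynomial size \cite{TT89}, scale the drawing by $30$, and put a vertex at every integer point of the drawn edges. On each drawn edge, take the middle $20$ units of one scaled grid segment and divide them afresh into between $20$ and $25$ equal parts, so that the edge becomes a path of length $4$ modulo $6$. The resulting graph $G'$ is bipartite, and $I(G')=\pm I(G)$ with a known sign. Adjacent vertices are at distance at most $1$, and non-adjacent ones at distance at least $\sqrt2$.

Send a vertex at position $u\in\mathbb{Q}^2$ in the first color class to $(\varepsilon u,\,\varepsilon^2|u|^2)$, and a vertex at position $v$ in the second class to $(-\varepsilon v,\,1-\varepsilon^2|v|^2+\frac34\varepsilon^2)$. Their squared distance is
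\[
1+\varepsilon^2\left(\tfrac32-|u-v|^2\right)+\varepsilon^4\left(|u|^2+|v|^2-\tfrac34\right)^2 .
\]
For an inverse polynomial $\varepsilon$, this exceeds $1$ exactly when the vertices are adjacent, and points of the same class are within distance $1$. The simplices of the Rips complex at scale $1$ are thus the non-empty independent sets of $G'$, and its Euler characteristic is $1-I(G')$.
\end{proof}

\subsection{Cyclic Graphs}\label{sec:cyclic}

Fix $N\ge1$. A \emph{cyclic map} is a non-decreasing map $f:\Z\to\Z$ with $f(x+N)=f(x)+N$ and $x\le f(x)\le f(f(x))<x+N$. Let $G_f$ be the flag complex on $\Z/N\Z$ in which $x$ and $x'$ are adjacent when $x<x'\le f(x)$. These are the clique complexes of the cyclic graphs of \cite{AA17}. If $f\le f'$ then $G_f\subseteq G_{f'}$.

An integer is \emph{periodic} if its class modulo $N$ is periodic under $f$. List the periodic integers as $\cdots<y_0<y_1<\cdots$. The map $f$ is an increasing bijection of this list, so there are $p\ge0$ and $q\ge1$ with
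\[
f(y_j)=y_{j+p},\qquad y_{j+q}=y_j+N .
\]
We call $p$ the \emph{shift}, $w=q-2p\ge1$ the \emph{width}, and $p/q$ the \emph{winding fraction}. There are $\gcd(p,q)$ periodic orbits modulo $N$. Let $\nu_f(x)$ be the least periodic integer that is at least $x$. In this notation, \cite[Proposition 4.1]{AAR19} and \cite[Proposition 4.9]{AA17} read as follows.

\begin{theorem}[\cite{AA17,AAR19}]\label{cyclic}
\leavevmode
\begin{enumerate}
\item If $p=\ell w$ for an integer $\ell$, then $G_f$ is homotopy equivalent to a wedge of $w-1$ spheres of dimension $2\ell$. If $\ell w<p<(\ell+1)w$, then $G_f\simeq S^{2\ell+1}$.
\item If $f\le f'$ and both complexes are homotopy equivalent to $S^{2\ell+1}$, then the inclusion $G_f\subseteq G_{f'}$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

The next lemma is essentially \cite[Proposition 4.2]{AAR19}. We include a proof because we need the explicit form of the map.

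\begin{lemma}\label{orbits}
Let $f\le f'$ have the same winding fraction, and let $\nu'=\nu_{f'}$. Then $\nu'$ maps each periodic orbit of $f$ bijectively onto a periodic orbit of $f'$. If $p=\ell w$ with $\ell\ge1$, then $H_{2\ell}(G_f)$ is the space of formal combinations of periodic orbits of $f$ with coefficient sum zero, likewise for $f'$, and the inclusion acts by $O\mapsto\nu'(O)$.
\end{lemma}
\begin{proof}
Let $p',q'$ belong to $f'$. If $x\le x'\le f'(x)$ then $\nu'(x)\le\nu'(x')\le f'(\nu'(x))$, since the last number is periodic. So $\nu'$ is a simplicial retraction of $G_{f'}$ onto its \emph{core}, the subcomplex spanned by the periodic points. Also $\nu'(f(y))\le f'(\nu'(y))$ for all $y$. Follow a periodic point $y$ for $q$ steps of $f$. It advances by $pN$, so $\nu'(y)$ advances by $pq'=qp'$ places in the periodic list of $f'$, and by at most $p'$ places in each step. Hence $\nu'(f(y))=f'(\nu'(y))$. Orbits of $f$ and $f'$ have the same length, and the first claim follows.

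Let $p=\ell w$. Each of the $w$ orbits has $2\ell+1$ points, and we orient it by its cyclic order. In the core, the non-neighbors of $y_j$ are $y_{j+p+1},\dots,y_{j+p+w-1}$, one from each other orbit. So every orbit is a maximal simplex of the core. Two orbits $O_1,O_2$ span the boundary of a cross-polytope, whose antipodal map $O_1\to O_2$ preserves the cyclic order. Its fundamental cycle $\zeta$ has coefficient $1$ on $O_1$ and $(-1)^{2\ell+1}=-1$ on $O_2$.

Send a cycle of $G_f$ to the coefficients of the orbits in its image under $\nu_f$. This is well defined on homology and sends $\zeta$ to $O_1-O_2$. Since $\dim H_{2\ell}(G_f)=w-1$, it is an isomorphism onto the combinations with sum zero. If $\nu'(O_1)=\nu'(O_2)$, then $\nu'$ maps $\zeta$ into one simplex, and the image is zero. Otherwise $\nu'$ is injective on $O_1\cup O_2$ and preserves the cyclic order, so the image has coordinates $\nu'(O_1)-\nu'(O_2)$.
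\end{proof}

\section{Chord Diagrams}\label{sec:chords}

In this section we solve the persistence problem for chord diagrams.

\subsection{Notations}\label{sec:notations}

A \emph{chord} of a cyclically ordered set is an unordered pair $uv$ of its points, where $u=v$ is allowed. Two chords \emph{meet} if they share an endpoint or their endpoints alternate. For a family $\C$ of chords, $K(\C)$ is the flag complex of the meeting relation. A chord is \emph{inside} an arc if both its endpoints lie in the interior of the arc.

A \emph{chord diagram} is a finite family in which all endpoints are distinct. Every finite family can be turned into one without changing $K(\C)$. Suppose that the chords at $v$ are $vy_1,\dots,vy_s$, with the $y_i\ne v$ in cyclic order from $v$. Replace $v$ by consecutive points $v_1,\dots,v_s$, attaching $y_i$ to $v_i$, and replace $vv$ by a short chord around these points.

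\begin{theorem}\label{chordrank}
Given chord diagrams $D\subseteq D'$ and $k\ge1$, the rank of $H_k(K(D))\to H_k(K(D'))$ can be computed in polynomial time.
\end{theorem}

We use two elementary operations on arbitrary families of chords.

\begin{lemma}\label{split}
Let $\gamma$ be a chord with distinct endpoints, and let $A,B$ be its two arcs. Let $\C_A$ and $\C_B$ be obtained from $\C$ by deleting the chords inside $A$ and inside $B$, respectively. Then $K(\C)=K(\C_A)\cup K(\C_B)$. The intersection of these two complexes is spanned by the chords that meet $\gamma$, and is a cone if $\gamma\in\C$.
\end{lemma}
\begin{proof}
A chord inside $A$ does not meet a chord inside $B$. The chords inside neither arc are those that meet $\gamma$.
\end{proof}

\begin{lemma}\label{merge}
\leavevmode
\begin{enumerate}
\item Let $\C$ be finite, and let $c\ne z$ be points such that one of the open arcs between them contains no endpoint. Suppose that $cy\in\C$ implies $zy\in\C$ for every $y$. Then deleting all chords at $c$ preserves the homotopy type of $K(\C)$.
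\item If $\C$ is non-empty and contains $zy$ for a fixed $z$ and every endpoint $y$ of a chord of $\C$, then $K(\C)$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the points starting at $c$, moving away from the empty arc, and ending at $z$. Delete the chords $cy$ in the order of $y$. A chord that meets $cy$ but not $zy$ is of the form $cy'$ with $y'$ before $y$, and has already been deleted. So $cy$ is dominated by $zy$, which is still present. This proves the first part.

For finite $\C$, the second part follows by repeatedly applying the first to an endpoint next to $z$, until only $zz$ remains. In general, every finite subfamily lies in a finite subfamily with the same property.
\end{proof}

\subsection{Decomposition into Chambers}\label{sec:chambers}

Let $D$ be a chord diagram whose endpoints are integer points of the circle $\mathbb{R}/N\Z$. Put
\[
Q(D)=\{(s,t)\in\Z^2 : s<t<s+N,\ \text{and $st$ is a chord of $D$ modulo $N$}\}.
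\]
We view $(s,t)\in Q(D)$ as the arc $[s,t]$. The other arc of the same chord is $[t,s+N]$.

A \emph{chamber} $o$ of $D$ chooses one arc of every chord, called its \emph{cap}, so that no two caps cover the circle. All translates of a cap by multiples of $N$ are also called caps. Define
\[
f_o(x)=\max\big(\{x\}\cup\{t : [s,t]\text{ is a cap and } s\le x\}\big).
\]
Since no two caps cover the circle, $f_o$ is a cyclic map. We write $G_o$ for its complex, and speak of the shift, width and periodic points of $o$. If two caps intersect, one contains the start of the other, so their starts are adjacent in $G_o$. The caps of meeting chords intersect. Hence sending each chord to the start of its cap defines a simplicial map $\varphi_o:K(D)\to G_o$.

\begin{lemma}\label{decomposition}
For $k\ge1$, the maps $\varphi_o$ induce an isomorphism $H_k(K(D))\cong\bigoplus_o H_k(G_o)$.
\end{lemma}
\begin{proof}
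Choose caps for the chords one at a time, and keep the family of chords that are not inside a chosen cap. Let $e$ be the next chord. If $e$ is inside a chosen cap $\alpha$, only the arc of $e$ contained in $\alpha$ is allowed, and the family does not change. Otherwise both arcs of $e$ are allowed, because an arc of $e$ can cover the circle together with $\alpha$ only if $e$ is inside $\alpha$. The two choices then give the two families of Lemma~\ref{split}, whose complexes intersect in a cone. By Mayer--Vietoris, the inclusions induce
\[
\bigoplus_o H_k(K(D_o))\cong H_k(K(D)),
\]
where $D_o$ consists of the chords whose caps in $o$ are maximal under inclusion.

Two chords of $D_o$ meet exactly when their caps intersect. So $\varphi_o$ identifies $K(D_o)$ with the subcomplex of $G_o$ spanned by the starts of maximal caps. Any other vertex $x$ is either in no cap, and is isolated, or lies in a maximal cap $[s,f_o(x)]$, and is dominated by $s$. Thus $\varphi_o$ is an isomorphism on $H_k(K(D_o))$.

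Finally, let $\bar o\ne o$, and choose a chord with cap $[s,t]$ in $o$ and the other cap in $\bar o$. Every chord of $D_{\bar o}$ has an endpoint in $[s,t]$, so its cap in $o$ intersects $[s,t]$. Hence $\varphi_o$ maps $K(D_{\bar o})$ into the star of $s$, and is zero on its homology.
\end{proof}

From now on fix $D\subseteq D'$, on the same circle with $N=2|D'|$, and fix $k\ge1$. Every chamber $o'$ of $D'$ extends a unique chamber $o$ of $D$. We have $f_o\le f_{o'}$, and $\varphi_{o'}$ agrees with $\varphi_o$ on $K(D)$. So the map induced by $D\subseteq D'$ is block diagonal, with one block for each $o$, and its rank is
\begin{equation}\label{eq:rank}
\sum_o\rho(o),\qquad\text{where}\quad
\rho(o)=\rank\Big(H_k(G_o)\to\bigoplus_{o'\text{ extends }o}H_k(G_{o'})\Big).
\end{equation}

Call a chamber \emph{thin} if it has width $2$ and shift $k$, and \emph{rigid} if it has width at least $3$ and shift at least $1$. By Theorem~\ref{cyclic}, a thin chamber has $\dim H_k(G_o)=1$, and a chamber that is neither thin nor rigid has $H_k(G_o)=0$.

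\subsection{Rigid Chambers}

\begin{lemma}\label{rigid}
A chord diagram has at most $N^3$ rigid chambers, and they can be listed in polynomial time.
\end{lemma}
\begin{proof}
Let $o$ be a rigid chamber of $D$ and $f=f_o$. Take consecutive periodic points $a_0>a_1>a_2$ with $0\le a_1<N$, and put $b_i=f(a_i)$ and $a_{i+3}=f(b_i)-N$. The map $f^2-N$ moves a periodic point down by $w\ge3$ places, so both sequences are strictly decreasing.

Let $(s,t)\in Q(D)$ with $a_{i+1}<s\le a_i$ and $i\ge1$. Then $[s,t]$ is a cap if and only if $t\le b_{i-1}$. Indeed, a cap has $t\le b_i$. If $[t,s+N]$ is the cap and $t\le b_{i-1}$, then $s+N\le f(b_{i-1})=a_{i+2}+N$, which is false. In the same way, if $b_{i+1}<s\le b_i$, then $[s,t]$ is a cap if and only if $t\le a_{i+2}+N$.

Since the shift is positive, $b_i$ is the end of a cap that starts at or before $a_i$. This cap starts after $a_{i+1}$, because $f(a_{i+1})<b_i$. The same reasoning applies to $f(b_i)$. Therefore
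\begin{align*}
b_i&=\max\{t : (s,t)\in Q(D),\ a_{i+1}<s\le a_i,\ t\le b_{i-1}\},\\
a_{i+3}+N&=\max\{t : (s,t)\in Q(D),\ b_{i+1}<s\le b_i,\ t\le a_{i+2}+N\}.
\end{align*}
So the triple $(a_1,a_2,b_0)$ determines $b_1,a_3,b_2,a_4,\dots$ in turn, and hence all caps. There are at most $N^3$ triples, as $a_1-N<a_2<a_1<b_0<a_1+N$. For each of them we run the recurrences until $a_i\le a_1-N$, giving up if a term is undefined or fails to decrease. We keep the result if it is a rigid chamber.
\end{proof}

A chamber of $D$ is \emph{exceptional} if it is rigid or has a rigid extension to $D'$. By Lemma~\ref{rigid}, the exceptional chambers can be listed in polynomial time.

\subsection{Thin Chambers}

Put $m=k+1$. A \emph{frame} is a strictly decreasing sequence $a=(a_i)_{i\in\Z}$ of integers with $a_{i+2m}=a_i-N$. An integer in $(a_{i+1},a_i]$ has \emph{index} $i$. The \emph{span} of an arc $[s,t]$ is the index of $s$ minus the index of $t$. The spans of the two arcs of a chord add up to $2m$.

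The frame is \emph{clear} for $D$ if no arc of $D$ has span $m$. In that case the arcs of span at most $k$ are the caps of a chamber $o(a)$, since two of them cannot cover the circle. We have $f_{o(a)}(a_i)\le a_{i-k}$. A clear frame is \emph{tight} if equality holds for all $i$.

\begin{lemma}\label{frames}
The periodic points of a thin chamber, in decreasing order, form a tight frame with that chamber. Conversely, the chamber of a tight frame $a$ has winding fraction $k/(2m)$, and it is either rigid, or thin with the $a_i$ as its only periodic points.
\end{lemma}
\begin{proof}
A thin chamber has $q=2m$ and $f_o(a_i)=a_{i-k}$. So its caps have span at most $k$, and the other arcs have span at least $m+1$. Conversely, the points of a tight frame are periodic and give the winding fraction $k/(2m)$. Then $q\ge2m$, and the width is $q/m$.
\end{proof}

A \emph{companion} of a tight frame $a$ of $D$ is a frame $z$ that is clear for $D'$ and satisfies $a_i\le z_i<a_{i-1}$ for all $i$. Companions detect the classes that survive.

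\begin{lemma}\label{survival}
Let $o$ be a chamber of $D$ that is not exceptional. Then exactly $2m\,\rho(o)$ tight frames of $D$ with $0\le a_0<N$ have chamber $o$ and admit a companion.
\end{lemma}
\begin{proof}
If $o$ is not thin, both numbers are zero. So let $o$ be thin. Its tight frames with $0\le a_0<N$ are the $2m$ reindexings of a single frame $a$, and $\rho(o)\in\{0,1\}$. We show that $\rho(o)=1$ if and only if $a$ has a companion.

Only thin extensions $o'$ contribute to $\rho(o)$. For such an extension, write $\nu'=\nu_{f_{o'}}$. The map $H_k(G_o)\to H_k(G_{o'})$ is nonzero exactly when $\nu'$ is injective on the $a_i$. If $k$ is odd, each chamber has one periodic orbit, and both conditions hold by Theorem~\ref{cyclic} and Lemma~\ref{orbits}. If $k$ is even, each has two orbits, and the equivalence follows from Lemma~\ref{orbits}.

Suppose that $\nu'$ is injective on the $a_i$. Then $z_i=\nu'(a_i)$ satisfies $a_i\le z_i<a_{i-1}$ and lists all periodic points of $o'$. By Lemma~\ref{frames}, $z$ is a companion.

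Conversely, let $z$ be a companion and let $o'=o(z)$ be its chamber in $D'$. The index of an integer in $z$ equals its index in $a$ or exceeds it by one. So a cap of $o$ has span at most $m$ in $z$, and hence at most $k$, because $z$ is clear. Thus $o'$ extends $o$. It follows that $f_{o'}$ maps $[a_i,z_i]$ into $[a_{i-k},z_{i-k}]$. The monotone map $f_{o'}^{2m}-kN$ then has a fixed point in each of the disjoint intervals $[a_i,z_i]$. So $o'$ has winding fraction $k/(2m)$ and width at least $2$. It is not rigid, so it is thin, and the points $\nu'(a_i)\in[a_i,z_i]$ are distinct.
\end{proof}

\subsection{Counting the Frames with a Companion}\label{sec:counting}

We now express frames as paths. For points $P=(x,y)$ and $P'=(x',y')$ of $\Z^2$, the relations $P<P'$ and $P\le P'$ are understood in both coordinates, and $(P,P']$ is the box $(x,x']\times(y,y']$. The map $P^*=(y,x+N)$ preserves $Q(D)$ and $Q(D')$.

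A \emph{step} $e$ of $D$ from $P'$ to $P<P'$ is such a pair for which $(P,P']$ contains no point of $Q(D)$, and $Q(D)$ contains points $(u,y)$ and $(x,v)$ with $x<u\le x'$ and $y<v\le y'$. These two points are unique, and we call them the \emph{blockers} of $e$. Put
\[
\rect(e)=[x,u)\times[y,v)\subset\Z^2 .
\]
The map $*$ takes steps to steps and respects their rectangles. A \emph{path} is a sequence $W=(e_0,\dots,e_j)$ of steps, each starting where the previous one ends. A \emph{trail} along $W$ is a sequence of points $Z_i\in\rect(e_i)$ such that no box $(Z_{i+1},Z_i]$ contains a point of $Q(D')$. Let $\Rel(W)$ be the set of pairs $(Z_0,Z_j)$ over all trails along $W$.

\begin{lemma}\label{paths}
Tight frames of $D$ correspond bijectively to paths $W=(e_0,\dots,e_m)$ with $e_m^*=e_0$, where $e_i$ ends at $(a_i,a_{i-m})$. The frame has a companion if and only if $\Rel(W)$ contains a pair of the form $(Z^*,Z)$.
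\end{lemma}
\begin{proof}
Put $P_i=(a_i,a_{i-m})$, so that $P_i^*=P_{i-m}$. The frame is clear when all boxes $(P_{i+1},P_i]$ avoid $Q(D)$. It is then tight when, for every $i$, some arc starts in $(a_{i+1},a_i]$ and ends at $a_{i-k}$. This arc is one blocker of the box $(P_{i+1},P_i]$, and by the symmetry $*$, the same condition for $i-m$ gives the other. So the frame is tight exactly when each pair $P_{i-1},P_i$ is a step $e_i$. By symmetry, $m$ consecutive steps determine all the others.

Let $z$ be a companion and $Z_i=(z_i,z_{i-m})$. We have $Z_{i+1}<P_i\le Z_i$. The box $(Z_{i+1},Z_i]$ avoids the two blockers of $e_i$, which forces $Z_i\in\rect(e_i)$. So $Z_0,\dots,Z_m$ is a trail with $Z_m^*=Z_0$. Conversely, such a trail satisfies $P_i\le Z_i<P_{i-1}$, and extends by symmetry to a companion.
\end{proof}

If $0\le a_0<N$, all coordinates on this path lie in $(-N,2N)$. We consider only steps in this range, so there are polynomially many steps and a path has at most $3N$ of them. There can be exponentially many paths, but they define few relations.

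\begin{lemma}\label{few}
As $W$ ranges over all paths, $\Rel(W)$ takes only $N^{\mathcal{O}(1)}$ values.
\end{lemma}
\begin{proof}
For even $i$, write $(x,y)\preceq_i(x',y')$ if $x\le x'$ and $y\ge y'$. For odd $i$, let $\preceq_i$ be the reverse order. These are lattice orders, and every rectangle is a sublattice. We denote joins and meets by $\vee$ and $\wedge$, always in the order that belongs to the subscript. We need two geometric facts.

\smallskip
\emph{(a) Trails can be uncrossed.} Suppose that $Y_i,Z_i\ge P>Y_{i+1},Z_{i+1}$, and that the boxes $(Y_{i+1},Y_i]$ and $(Z_{i+1},Z_i]$ avoid $Q(D')$. Then so do the boxes
\[
(Y_{i+1}\vee Z_{i+1},\,Y_i\vee Z_i]\qquad\text{and}\qquad(Y_{i+1}\wedge Z_{i+1},\,Y_i\wedge Z_i].
\]
Indeed, both old boxes contain $P$. In one coordinate, the range of a new box is the union of the two old ranges, and in the other it is their intersection. So each new box lies in the union of the old ones.

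\smallskip
\emph{(b) Alternative steps are ordered.} Let $e\ne e'$ be steps from the same point, ending at $(x,y)$ and $(x',y')$. If $x=x'$, a blocker of one would lie in the box of the other. So assume $x'<x$. The blocker $(x,v)$ of $e$ is outside the box of $e'$, so $v\le y'$. Then $y<y'$, and the blocker $(u',y')$ of $e'$ is outside the box of $e$, so $u'\le x$. Thus $\rect(e')$ lies entirely to the left of and above $\rect(e)$. In each order $\preceq_i$, all points of one rectangle therefore precede all points of the other.

\smallskip
Let $W=(e_0,\dots,e_j)$ and $Z\in\rect(e_0)$. Say that $Z$ \emph{escapes upward} from $W$ if, for some $i<j$, there is a trail starting at $Z$ along a path $(e_0,\dots,e_i,e')$ with $e'\ne e_{i+1}$ and $\rect(e')\succeq_{i+1}\rect(e_{i+1})$. Define \emph{escapes downward} with $\preceq_{i+1}$ instead. Call $W$ \emph{extreme} if some $Z$ starts a trail along $W$ but does not escape in both directions. Every one-step path is extreme.

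There are only polynomially many extreme paths. To see this, fix $e_0$, $Z$ and $j$. Suppose that $Z$ starts trails along two different paths. By (b), at their first difference $Z$ escapes upward from one and downward from the other. So among the paths with a trail from $Z$, at most one has no upward escape, and at most one has no downward escape.

Next we show that if $W$ is not extreme, then
\begin{equation}\label{eq:product}
\Rel(W)=A(W)\times B(W),
\end{equation}
where $A(W)$ and $B(W)$ are the sets of first and last points of trails. Let $Z\in A(W)$, and let $Y$ be any trail along $W$. Take a downward escape $L$ and an upward escape $U$ from $Z$, which leave $W$ after the indices $i$ and $i'$. Replace $Y_h$ by $Y_h\vee L_h$ for $h\le i$. Since $Y_{i+1}\vee L_{i+1}=Y_{i+1}$, fact (a) shows that the result $Y'$ is a trail along $W$. In the same way, replacing $Y'_h$ by $Y'_h\wedge U_h$ for $h\le i'$ gives a trail along $W$. It starts at $(Y_0\vee Z)\wedge Z=Z$ and still ends at $Y_j$. This proves \eqref{eq:product}.

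Finally, suppose that $W$ is not extreme and $\Rel(W)\ne\emptyset$. Let $W_1$ be its shortest prefix that is not extreme. It consists of an extreme path followed by one step, and \eqref{eq:product} for $W_1$ gives $A(W)=A(W_1)$. Now delete steps from the front of $W$ as long as the remaining path is not extreme. By \eqref{eq:product} for the remaining path, each deletion leaves the set $B$ unchanged. We end with a path $W_2$ that consists of one step followed by an extreme path. Hence $\Rel(W)=A(W_1)\times B(W_2)$, and there are polynomially many choices for $W_1$ and $W_2$.
\end{proof}

\subsection{Computing the Rank}

It remains to handle the exceptional chambers one at a time.

\begin{lemma}\label{single}
For a given chamber $o$ of $D$, the number $\rho(o)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Assume that $H_k(G_o)\ne0$. The rigid extensions of $o$ are listed by Lemma~\ref{rigid}, and the thin ones come from tight frames $z$ of $D'$. The chamber $o(z)$ extends $o$ exactly when $f_o(z_i)\le z_{i-k}$ for all $i$. In terms of the path of $z$, this says that every step from $(x',y')$ to $(x,y)$ satisfies $f_o(x')\le y$ and $f_o(y')\le x+N$. By Lemma~\ref{paths} applied to $D'$, a reachability computation among these steps finds all pairs $(z_0,z_1)$ with $0\le z_0<N$ that belong to a tight frame whose chamber extends $o$.

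Let $k$ be odd. By Theorem~\ref{cyclic} and Lemma~\ref{frames}, $\rho(o)=1$ if such a pair exists or some rigid extension has $H_k\ne0$, and $\rho(o)=0$ otherwise.

Let $k$ be even, and describe $H_k(G_o)$ as in Lemma~\ref{orbits}. That lemma gives an explicit matrix for each rigid extension with $H_k\ne0$. To each pair $(z_0,z_1)$ found, associate the linear form that adds the coefficients of the orbits having a point in $(z_1,z_0]$. These are the orbits whose image under $\nu_{f_{o(z)}}$ has a point in $(z_1,z_0]$. So the form factors through $H_k(G_{o(z)})$, and if $o(z)$ is thin, it has the same kernel as the map to $H_k(G_{o(z)})$. Thus $\rho(o)$ is the joint rank of polynomially many explicit linear maps on a space of dimension less than $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chordrank}]
The algorithm is as follows.

\paragraph{Preprocessing Step} List the set $\mathcal{E}$ of exceptional chambers, and compute $\rho(o)$ for each $o\in\mathcal{E}$ by Lemma~\ref{single}.

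\paragraph{Step 1} For $j=0,\dots,m$, build a table that records, for each triple $(e_0,e_j,\Rel(W))$, the number of paths $W=(e_0,\dots,e_j)$ with that triple. Appending a step composes $\Rel(W)$ with the relation of the last two steps, so each table is computed from the previous one. The tables have polynomial size by Lemma~\ref{few}, and the counts have polynomially many bits. By Lemma~\ref{paths}, the last table gives the number $T$ of tight frames of $D$ with $0\le a_0<N$ that have a companion.

\paragraph{Step 2} For each $o\in\mathcal{E}$, find the number $T(o)$ of these frames that have chamber $o$. Such a frame satisfies $a_{i+2}=f_o^2(a_i)-N$, so it is determined by $(a_0,a_1)$. We try all pairs and test each resulting frame by Lemma~\ref{paths}.

\paragraph{Step 3} Return
\[
\sum_{o\in\mathcal{E}}\rho(o)+\frac1{2m}\Big(T-\sum_{o\in\mathcal{E}}T(o)\Big).
\]
This is the required rank, by \eqref{eq:rank} and Lemma~\ref{survival}.
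\end{proof}

\section{Construction for Planar Rips Filtrations}\label{sec:construction}

Let $X$ be a set of $n\ge3$ points in the plane with no three collinear. We first unfold the plane so that all points acquire a cyclic order. We then cut the unfolding into finite pieces along a minimum spanning tree.

\subsection{Unfolding the Point Set}

Let $\Gamma$ be a Euclidean minimum spanning tree of $X$. Its edges do not cross, so it extends to a triangulation $\mathcal{T}$ of $\conv X$ with vertex set $X$. The universal cover of the dual graph of $\mathcal{T}$ is a tree, and its deck group $\pi$ is free of finite rank. Take a copy of the corresponding triangle for each node of this tree, and glue the copies along the edges that it prescribes. We obtain a complex $\Sigma$ with vertex set $V$ and an action of $\pi$. The projection $\pr:\Sigma\to\conv X$ is an isometry on each triangle, and $\Sigma\setminus V$ is the universal cover of $\conv X\setminus X$.

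A \emph{polygon} is the union of the triangles of a finite subtree. It is a disk with all its vertices on the boundary. By the gluing theorem \cite[II.11.1]{BH99}, it is a compact CAT(0) space and is convex in every larger polygon. So the path metric $d$ of $\Sigma$ has the following standard properties \cite[II.1, II.2]{BH99}. Geodesics $[x,y]$ are unique, local geodesics are geodesics, and the distance to a closed convex set is a convex function. Geodesics can bend or branch only at vertices, and $\pr$ does not increase distances.

The boundaries of the polygons give $V$ a cyclic order, which $\pi$ preserves. We will use one topological fact repeatedly.
\begin{quote}
$(\star)$\quad If $x,x',y,y'$ lie in this cyclic order on the boundary of a polygon, with coincidences allowed, then $[x,y]$ and $[x',y']$ intersect.
\end{quote}

To compare $\R_r(X)$ with $\R_r(V)$, let $W$ be $X$ or $V$, and let $\conv$ denote the closed convex hull in the plane or in $\Sigma$. A simplex $\sigma\subseteq W$ is \emph{hollow} if no $z\in W$ lies in $\conv(\sigma\setminus\{z\})$. The hollow simplices of $\R_r(W)$ form a subcomplex $E_r(W)$.

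\begin{lemma}\label{hollow}
\leavevmode
\begin{enumerate}
\item The inclusion $E_r(W)\subseteq\R_r(W)$ is a homotopy equivalence.
\item For $j\ge1$, the group $\pi$ permutes the $j$-simplices of $E_r(V)$ freely, and $\pr$ identifies the orbits with the $j$-simplices of $E_r(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be any finite set of points of the plane or of $\Sigma$. Call $z\in\sigma$ \emph{redundant} if $z\in\conv(\sigma\setminus\{z\})$. We claim that if $z\ne z'$ are both redundant, then $z$ stays redundant after $z'$ is deleted. Let $h$ be the distance to $\conv(\sigma\setminus\{z,z'\})$. By convexity, $h(z)\le h(z')\le h(z)$. If this value were positive, then for small $\varepsilon>0$ the convex function $h+\varepsilon\,d(\cdot,z)$ would have $z'$ as its only maximizer in $\sigma$. This contradicts the redundancy of $z'$. So $h(z)=0$, as claimed.

For a simplex $\sigma$, put $C=W\cap\conv\sigma$. This set is finite, and it has the same diameter as $\sigma$ because balls are convex. Let $C^\circ$ be the set of points of $C$ that are not redundant. By the claim, the simplices that give the same $C$ are exactly those with $C^\circ\subseteq\sigma\subseteq C$. The hollow simplices are those with $C^\circ=C$. Starting from $E_r(W)$, add the other intervals in order of increasing $|C|$. Each addition is the inverse of a collapse, which proves the first part.

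Let $\sigma\subset V$ be hollow, and let $x,y\in\conv\sigma$. Suppose that a vertex $z$ lies in the interior of $[x,y]$. Then $z\in\sigma$, and $z$ is redundant in $\sigma\cup\{x,y\}$. By the claim it is redundant in $\sigma$, a contradiction. So all geodesics in $\conv\sigma$ are straight, and $\pr$ maps $\conv\sigma$ isometrically onto $\conv(\pr\sigma)$. Hence $\pr\sigma$ is hollow and has the same diameter.

Conversely, let $\sigma\subseteq X$ be hollow with $|\sigma|\ge2$. The convex set $\conv\sigma\setminus\sigma$ avoids $X$, so $\pi$ permutes its lifts freely and transitively. Segments lift to local geodesics. So the closure of each lift is a convex isometric copy of $\conv\sigma$, and its corners form a hollow simplex.
\end{proof}

\subsection{From Simplices to Chords}

Let $\C_r$ be the family of all chords $uv$ of $V$ with $d(u,v)\le r$, including those with $u=v$.

\begin{lemma}\label{apex}
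Let $\tau$ be a simplex of $K(\C_r)$, and let $V(\tau)$ be its set of endpoints. Then some point of $V(\tau)$ is within distance $r$ of all the others.
\end{lemma}
\begin{proof}
List $V(\tau)$ in cyclic order as $x_1,\dots,x_s$. We use the decomposition of a circular metric into cuts \cite{CF98}. Two distinct gaps $(x_i,x_{i+1})$ and $(x_j,x_{j+1})$ split $V(\tau)$ into two arcs. Give this split the weight
\[
\tfrac12\big(d(x_i,x_j)+d(x_{i+1},x_{j+1})-d(x_i,x_{j+1})-d(x_{i+1},x_j)\big),
\]
which is non-negative by $(\star)$ and the triangle inequality. The total weight of the splits that separate $x$ from $y$ telescopes to $d(x,y)$.

The chords of $\tau$ meet pairwise. So each split has a side that does not contain both endpoints of any chord of $\tau$. Choose such a side and call it light. Let $\mu(x)$ be the total weight of the splits that have $x$ on the light side. Then $d(x,y)\le\mu(x)+\mu(y)$, with equality if $xy\in\tau$. Let $x$ minimize $\mu$. For any chord $yy'\in\tau$,
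\[
d(x,y)\le\mu(x)+\mu(y)\le\mu(y')+\mu(y)=d(y,y')\le r.\qedhere
\]
\end{proof}

\begin{lemma}\label{model}
There is a $\pi$-equivariant isomorphism $H_*(K(\C_r))\cong H_*(\R_r(V))$, natural in $r$.
\end{lemma}
\begin{proof}
For finite $S\subset V$, let $K_r[S]$ be spanned by the chords of $\C_r$ with both endpoints in $S$. If some point of $S$ is within distance $r$ of all others, then $\R_r(S)$ is a cone, and $K_r[S]$ is contractible by Lemma~\ref{merge}. This applies to every simplex $\sigma$ of $\R_r(V)$, and by Lemma~\ref{apex} to every set $V(\tau)$.

The acyclic carrier theorem \cite[Theorem 13.3]{Mun84} gives augmentation-preserving chain maps in both directions, carried by $\tau\mapsto\R_r(V(\tau))$ and $\sigma\mapsto K_r[\sigma]$. Each is unique up to chain homotopy. The two composites are carried by $\tau\mapsto K_r[V(\tau)]$ and $\sigma\mapsto\R_r(\sigma)$, as are the identity maps. So the maps are inverse on homology. The carriers commute with $\pi$ and increase with $r$, so uniqueness gives equivariance and naturality.
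\end{proof}

\subsection{Cutting along the Spanning Tree}

A \emph{wall} is an edge of $\Sigma$ that is shared by two triangles and projects to an edge of $\Gamma$. The walls cut $\Sigma$ into \emph{faces}, which are arranged in a tree. Since $\Gamma$ is a spanning tree, every cycle in the dual graph of $\mathcal{T}$ crosses it. So each face is a polygon containing at most one copy of each triangle of $\mathcal{T}$, and $\pi$ permutes the faces freely. Let $\mathcal{F}$ contain one face from each orbit.

Each wall $\gamma$ on the boundary of a face $F$ cuts off an open arc of $V$ on the side away from $F$, which we call its \emph{pocket}. Let $\C_r(F)$ consist of the chords of $\C_r$ that do not have both endpoints in the same pocket of $F$. The next lemma is the reason for choosing a minimum spanning tree.

\begin{lemma}\label{wall}
For every wall $\gamma$ and every $r\ge0$, the complex spanned by the chords of $\C_r$ that meet $\gamma$ has no homology in positive degrees.
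\end{lemma}
\begin{proof}
Let $\gamma=uv$ have length $\lambda$. If $\lambda\le r$, the complex is a cone. So let $\lambda>r$. Deleting the edge $\pr\gamma$ from $\Gamma$ splits $X$ into two parts, one containing $\pr u$ and the other $\pr v$. By minimality of $\Gamma$, points in different parts are at distance at least $\lambda$. Hence both endpoints of a chord of $\C_r$ lie over the same part.

If two chords of $\C_r$ meet, their geodesics have a common point by $(\star)$. Each chord has an endpoint within $r/2$ of that point, so the two chords lie over the same part. Our complex is therefore a disjoint union of two subcomplexes, one for each part.

Let $xy$ meet $\gamma$ and lie over the part of $\pr u$. By $(\star)$,
\[
d(u,x)+d(v,y)\le d(x,y)+\lambda .
\]
Since $d(v,y)\ge\lambda$, we get $d(u,x)\le r$, and likewise $d(u,y)\le r$. So $ux$ and $uy$ belong to the same subcomplex as $xy$. This subcomplex is contractible by Lemma~\ref{merge}, and the same holds for the part of $\pr v$.
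\end{proof}

\begin{lemma}\label{faces}
For $k\ge3$ there is an isomorphism $H_k(\R_r(X))\cong\bigoplus_{F\in\mathcal{F}}H_k(K(\C_r(F)))$, natural in $r$.
\end{lemma}
\begin{proof}
For a union $U$ of faces that form a finite subtree, define $\C_r(U)$ in the same way, using the walls on the boundary of $U$. Attach a further face $F$ along a wall $\gamma$. Splitting $\C_r(U\cup F)$ along $\gamma$ as in Lemma~\ref{split} gives the families $\C_r(U)$ and $\C_r(F)$, and their common chords are the chords of $\C_r$ that meet $\gamma$. By Lemma~\ref{wall} and Mayer--Vietoris, $H_j$ is additive under this attachment for $j\ge2$. Passing to the union over all $U$, we find that the inclusions induce
\begin{equation}\label{eq:faces}
H_j(K(\C_r))\cong\bigoplus_{\text{all faces }F}H_j(K(\C_r(F)))\qquad(j\ge2).
\end{equation}
In particular, this is a free $\F[\pi]$-module.

Let $C$ be the chain complex of $E_r(V)$ with the term of degree $0$ removed. By Lemma~\ref{hollow}, it consists of free $\F[\pi]$-modules, and its quotient $C_\pi$ by the action is the chain complex of $E_r(X)$ in positive degrees. By Lemmas~\ref{hollow} and~\ref{model}, $H_j(C)$ is the module \eqref{eq:faces} for $j\ge2$.

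Let $g_1,\dots,g_b$ be free generators of $\pi$. For a free $\F[\pi]$-module $M$, the map $M^b\to M$ given by $(x_i)\mapsto\sum_i(g_i-1)x_i$ is injective, with cokernel $M_\pi$. So $0\to C^b\to C\to C_\pi\to0$ is exact, and we obtain the exact sequence
\[
H_k(C)^b\to H_k(C)\to H_k(C_\pi)\to H_{k-1}(C)^b\to H_{k-1}(C).
\]
For $k\ge3$, the module $H_{k-1}(C)$ is free, so the last map is injective. Hence $H_k(\R_r(X))\cong H_k(C_\pi)\cong H_k(C)_\pi$, which has one summand for each orbit of faces. All maps used are natural in $r$.
\end{proof}

\subsection{Size of the Diagram}

The families $\C_r(F)$ may be infinite, but only polynomially many endpoints matter. A vertex in the pocket of $\gamma$ is \emph{visible} if some geodesic from it to an interior point of $\gamma$ contains no other vertex. Let $S_F$ consist of the vertices of $F$ and the visible vertices of its pockets.

A geodesic that witnesses visibility projects to a segment from a point $x\in X$ to $\pr\gamma$. The lines through $x$ and the other points of $X$ cut $\pr\gamma$ into at most $n$ intervals. Segments from $x$ to the same open interval, lifted from $\gamma$, end at the same vertex. A witnessing segment can be moved slightly, so it suffices to consider these intervals. Each pocket therefore has at most $n^2$ visible vertices. The faces in $\mathcal{F}$ have fewer than $2n$ pockets in total, so
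\begin{equation}\label{eq:size}
\sum_{F\in\mathcal{F}}|S_F|=\mathcal{O}(n^3).
\end{equation}

\begin{lemma}\label{prune}
Deleting from $\C_r(F)$ all chords with an endpoint outside $S_F$ gives a subcomplex whose inclusion in $K(\C_r(F))$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
It suffices to show the following for every finite $S\supsetneq S_F$: among the chords of $\C_r(F)$ with endpoints in $S$, those at some point of $S\setminus S_F$ can be deleted without changing the homotopy type.

Take $c\in S\setminus S_F$, lying in the pocket of $\gamma=uv$. We work in a polygon on the pocket side of $\gamma$ that has $\gamma$ as a side and contains all points of $S$ in the pocket. The common initial part of $[c,u]$ and $[c,v]$ ends at a vertex $z$. We claim that $z\in S_F$. This is clear if $z$ is $u$ or $v$. Otherwise $[z,u]$ and $[z,v]$ leave $z$ in different directions. As a point $x$ moves along $\gamma$, the initial direction of $[z,x]$ varies continuously, and only finitely many directions lead straight to a vertex. So $z$ is visible.

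In particular $z\ne c$. Exchanging $u$ and $v$ if necessary, we may assume that the order along the pocket is $u,c,z,v$, where $z=v$ is possible. Let $c'$ be the last point of $S$ before $z$ in this order, so that $c'$ is $c$ or lies between $c$ and $z$. For any $x\in\gamma$, the geodesic $[c',x]$ intersects both $[c,z]$ and $[z,u]$, by $(\star)$. These are the two parts of the geodesic $[c,u]$. By uniqueness of geodesics, $[c',x]$ passes through $z$. Thus $c'\notin S_F$.

If $c'y\in\C_r(F)$, then $y$ is outside the pocket. So $[c',y]$ contains a point of $\gamma$, and hence contains $z$. It follows that $zy\in\C_r(F)$. By Lemma~\ref{merge}, the chords at $c'$ can be deleted.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $F\in\mathcal{F}$, take the chords on $S_F$ that do not have both endpoints in one pocket, and give the chord $uv$ the value $d(u,v)$. Separate the shared endpoints as in Section~\ref{sec:notations}, and place the diagrams of different faces on disjoint arcs of one circle. By \eqref{eq:size}, the resulting diagram has $\mathcal{O}(n^6)$ chords. Lemmas~\ref{faces} and~\ref{prune} give the first part of the theorem.

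For the second part, degrees $k\le2$ involve only $\mathcal{O}(n^4)$ simplices and are handled by matrix reduction \cite{EH10}. For the other degrees we may assume $n\ge3$, and we proceed as follows.

\paragraph{Preprocessing Step} The distances $t_i$ are square roots of rationals. So we can compute a rational $\delta>0$ of polynomial bit size such that consecutive distances differ by at least $\delta$. Move each point by less than $\delta/10$, keeping the bit size polynomial, so that no three points are collinear. Then $\R_{t_i}(X)$ is the Rips complex of the moved set at every scale in $J_i=[t_i+\delta/3,\,t_i+2\delta/3]$. We work with the moved set.

\paragraph{Step 1} Compute $\Gamma$, $\mathcal{T}$ and the faces in $\mathcal{F}$. For each face $F$, find $S_F$ by following the segments used for \eqref{eq:size} through $\mathcal{T}$. Each segment crosses $\mathcal{O}(n)$ triangles. Together with $F$, the lifted triangles form a polygon of polynomial size that contains $S_F$ and gives its cyclic order. The funnel algorithm \cite{HS94} finds the geodesics between its vertices, using only orientation tests.

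\paragraph{Step 2} Each chord value is a sum of polynomially many square roots of rationals, and can be approximated to any polynomial number of bits. There are polynomially many values. So we can find a rational $r_i\in J_i$ whose distance from all of them is at least $\delta/n^{\mathcal{O}(1)}$. The approximations then determine exactly the diagram $D_i$ of the chords of value at most $r_i$.

\paragraph{Step 3} For all $i\le j$ and $3\le k<n$, apply Theorem~\ref{chordrank} to $D_i\subseteq D_j$. By the first part, the result is $\beta_k(i,j)$. The formula of Section~\ref{sec:prelim} gives the multiplicities of all bars.
\end{proof}

\section{Conclusion}

We showed that the exact Rips barcode of a planar point set can be computed in all degrees in polynomial time, and that the same problem is \#P-hard in $\mathbb{R}^3$. The planar algorithm stores the filtration as a chord diagram of polynomial size. It then counts the persistent classes, treating the few exceptional chambers individually and all the others by dynamic programming.

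The main open problem is to lower the exponent, ideally to the cubic or near-quadratic bound asked for in \cite{ACW22}. This would require a smaller diagram than the one constructed here, and a sharper form of Lemma~\ref{few}. In $\mathbb{R}^3$, Theorem~\ref{hard} does not decide whether degree $k$ can be handled in time $g(k)\,n^{\mathcal{O}(1)}$ for some function $g$. It would also be interesting to find conditions on the critical simplices of a general filtration under which its persistent classes can be counted in a similar way.

\end{document}
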